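\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mms}{\mathrm{MMS}}

\begin{document}

\title{One Corner at a Time:\\ A Short Proof for Land Division With Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rectangular estate is to be divided among $n$ agents so that each agent gets an
axis-aligned rectangle and any two plots are at least a prescribed distance apart.
Elkind, Segal-Halevi, and Suksompong proved that every agent can be guaranteed her
$1$-out-of-$\lceil 17\cdot 2^{n-3}\rceil$ maximin share, and left open whether a
polynomial bound is possible. We give a short proof of a stronger statement: every agent
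can be guaranteed her $1$-out-of-$(8n-7)$ maximin share. The proof consists of one greedy
rule and one count. We also give a shorter proof of their theorem on computing
near-optimal guillotine partitions, and save a logarithmic factor in its running time.
\end{abstract}

\section{Introduction}

One of the oldest methods of fair division is to move a knife across a cake, and to hand
the part behind the knife to the first agent who is content with it \citep{DubinsSp61}.
The method works because this part cannot be worth too much to anybody else: otherwise,
somebody else would have claimed it earlier.

When the cake is a piece of land, neighboring plots often have to be kept apart, say by a
road of width $s$. \citet{ElkindSeSu23} introduced a model for this situation. They
measure fairness by the \emph{$1$-out-of-$k$ maximin share}, which is the value that an
agent can secure by drawing $k$ separated plots and taking the worst one. They show that
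$k=n$ cannot be guaranteed to $n$ agents, so the question is how large $k$ has to be. A
straight knife is now of little help, since the road behind the first plot runs across
the whole estate and may cover everything that another agent cares about.

For plots that are arbitrary axis-aligned rectangles, \citet[Theorem~5.13]{ElkindSeSu23}
prove that $k=\lceil 17\cdot 2^{n-3}\rceil$ suffices for all $n\ge2$. Their argument is
recursive. It rests on a dichotomy between vertical cuts and stacks of rectangles, a
separate treatment of two agents, and a pigeonhole argument with three subcases. They
pose a polynomial bound as an open problem.

\subsection{Our contribution}

After reviewing related work in Section~\ref{sec:related} and fixing notation in
Section~\ref{sec:prelim}, we prove in Section~\ref{sec:approx} that every $k\ge 8n-7$
suffices. This contains the theorem above: the two bounds are both $9$ for $n=2$ and both
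$17$ for $n=3$, and from then on one doubles at each step while the other grows by $8$.
Since $k\ge n$ is necessary, the linear order of growth is optimal.

The idea is to move the knife \emph{diagonally}. Among the available rectangles that
satisfy some agent, we allocate one whose top-right point $(x,y)$ has the smallest sum
$x+y$, and we discard everything below and to the left of $(x+s,y+s)$. The points
$(x-s,y+s)$ and $(x+s,y-s)$ also have sum $x+y$, so the rectangles ending at them are not
worth much to anyone. These rectangles cover all of the discarded land, roads included,
except for one square of side $2s$.

\citet{ElkindSeSu23} present as the main theorem of their algorithmic section that a
near-optimal guillotine partition into a constant number $k$ of parts can be found in
time $O((\log(1/\varepsilon))^k)$ (their Theorem~6.3). In Section~\ref{sec:guillotine} we
prove this too, by a single induction that gives the exponent $k-1$. Neither of our
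proofs relies on any earlier result. We do not revisit their impossibility theorem, their
bound for fat rectangles, or their special bounds for two and three agents.

\section{Related Work}
\label{sec:related}

\subsection{Geometric division}

The closest precursor of our procedure is the staircase procedure of
\citet{SegalhaleviNiHa17}, which divides a quarter-plane into squares without separation
and gives each agent a $1/(2n-1)$ fraction of her total value. Three ideas come from
there: keeping the remaining land in the shape of a staircase, choosing among pieces
anchored at its corners by taxicab distance from the origin, and charging lost value to
corners. What we add is the observation that, when the bids are arbitrary rectangles
ranked by their top-right points, the same scheme also pays for the separation.

\subsection{Maximin shares and separation}

The maximin share and its ordinal relaxation are due to \citet{Budish11}. Separation
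constraints were first studied for one-dimensional cakes \citep{ElkindSeSu22}. For land,
we are not aware of an earlier improvement or simplification of the exponential bound. We
borrow two devices from \citet{ElkindSeSu23}: rescaling each valuation along a maximin
partition, and locating a guillotine cut by binary search.

\section{Preliminaries}
\label{sec:prelim}

All rectangles and squares are closed and axis-aligned. The \emph{land} is a rectangle
$L$ whose bottom-left point is the origin. Each of the $n$ agents has a nonnegative
integrable density that vanishes outside $L$, and $v_i(Z)$ denotes the integral of agent
$i$'s density over $Z$.

A \emph{plot} is a rectangle of positive area contained in $L$. Given $s\ge0$, a
collection of plots is \emph{$s$-separated} if any two of them have disjoint interiors
and $\ell_\infty$ distance at least $s$. A \emph{partition} is a collection of plots,
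which need not cover $L$, and an \emph{allocation} assigns one plot to each agent.

\begin{definition}
The \emph{$1$-out-of-$k$ maximin share} $\mms_i^{k,s}$ is the supremum of
$\min_j v_i(P_j)$ over all $s$-separated partitions $\{P_1,\dots,P_k\}$.
\end{definition}

Whenever we refer to a share, the partitions defining it are understood to exist. The
supremum is then attained: by compactness and continuity if it is positive, and by every
partition if it is zero. A partition attaining it is a \emph{maximin partition}.

For points $c,q\in\mathbb{R}^2$, we write $c\le q$ if the inequality holds in both
coordinates. We use the \emph{box} $[c,q]:=\{z: c\le z\le q\}$, which may be empty, and
the \emph{quadrant} $[c,\infty):=\{z: c\le z\}$. The value of $[c,q]$ is a continuous
function of $q$.

\section{Ordinal Approximation}
\label{sec:approx}

\subsection{Arbitrary rectangles}

\begin{theorem}
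\label{thm:main}
Let $n\ge1$, $s\ge0$, and $k\ge 8n-7$. For any rectangular land and any $n$ agents, there
is an $s$-separated allocation that gives each agent $i$ a rectangle of value at least
$\mms_i^{k,s}$.
\end{theorem}

\begin{proof}
For each agent $i$, take a maximin partition $P_1,\dots,P_k$ and put
\[
u_i(Z):=\sum_{j=1}^k \frac{v_i(Z\cap P_j)}{v_i(P_j)}.
\]
(If her share is $0$, use area in place of $v_i$ here.) Then $u_i(Z)\ge1$ implies
$v_i(Z)\ge\mms_i^{k,s}$, so from now on we measure all values by $u_i$. The land is worth
$k$. A square of side $s$ is worth at most $1$, because its interior meets at most one
$P_j$.

\medskip\noindent\emph{The procedure.}
We maintain a finite set of points called \emph{corners}, which initially contains only
the origin. The \emph{free land} is the union of the quadrants of the corners. A
\emph{bid} is a box $[c,(x,y)]$, where $c$ is a corner, that some agent without a plot
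values at least $1$. As long as there is a bid, we perform the following round (see
Figure~\ref{fig:round}).
\begin{enumerate}
\item Choose a bid $[c,(x,y)]$ with the smallest $x+y$; the minimum exists by continuity.
Give its intersection with $L$ to an agent who has no plot and values it at least $1$.
\item Let $T$ be the (nonempty) set of corners $c'\le(x+s,y+s)$, and let $x_0$ and $y_0$
be the smallest first and second coordinates occurring in $T$. Delete the corners in $T$,
and add the two corners $(x_0,y+s)$ and $(x+s,y_0)$.
\end{enumerate}
Step~2 removes from the free land exactly its points in
$Q:=(-\infty,x+s)\times(-\infty,y+s)$. Indeed, the quadrants of corners outside $T$ miss
$Q$, while for $(a,b)\in T$,
\[
[(a,b),\infty)\setminus Q=[(a,y+s),\infty)\cup[(x+s,b),\infty).
\]
Later plots therefore avoid $Q$, so the allocated plots are $s$-separated.

\medskip\noindent\emph{The count.}
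Suppose that the procedure stops after $m\le n-1$ rounds, and consider an agent who has
no plot. The land removed in a round is covered by the square
$[x-s,x+s]\times[y-s,y+s]$ together with the boxes
\[
[c,(x-s,y+s)]\quad\text{and}\quad[c,(x+s,y-s)]\qquad\text{for } c\in T.
\]
Our agent values the square at most $4$. She values each box at most $1$: its top-right
point has sum $x+y$, so if it were worth more, a slightly smaller box would be a bid with
a smaller sum. Hence she loses at most $4$ per round and $2$ per deleted corner. At the
end there is no bid, so she values the quadrant of each remaining corner less than $1$.

Let $d$ be the number of deleted corners and $e\ge1$ the number of remaining ones. Each
round adds at most two corners, so $d+e\le 2m+1$. Adding up her values, we get
\[
k<4m+2d+e\le 4m+2(2m+1)-1=8m+1\le 8n-7,
\]
a contradiction. Thus every agent receives a plot.
\end{proof}

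\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1]
\fill[green!15] (0,5.4)--(0,4.6)--(1,4.6)--(1,3.7)--(4.7,3.7)--(4.7,0.8)--(6,0.8)
  --(6,0)--(7.5,0)--(7.5,5.4)--cycle;
\fill[black!12] (1,3.7)--(1,2)--(2.5,2)--(2.5,0.8)--(4.7,0.8)--(4.7,3.7)--cycle;
\fill[blue!35] (2.5,0.8) rectangle (4,3);
\draw[thick] (0,5.4)--(0,4.6)--(1,4.6)--(1,2)--(2.5,2)--(2.5,0.8)--(6,0.8)--(6,0)--(7.5,0);
\draw (1,3.7)--(4.7,3.7)--(4.7,0.8);
\draw[red,thick] (3.3,2.3) rectangle (4.7,3.7);
\draw[dashed] (2.1,4.9)--(5.7,1.3);
\foreach \p in {(0,4.6),(1,2),(2.5,0.8),(6,0)} \fill \p circle (0.08);
\foreach \p in {(1,3.7),(4.7,0.8)} \draw[fill=white] \p circle (0.08);
\foreach \p in {(3.3,3.7),(4,3),(4.7,2.3)} \fill \p circle (0.04);
\node[above right,inner sep=1pt] at (3.9,3.03) {\scriptsize $(x,y)$};
\node[above right] at (3.2,3.7) {\scriptsize $(x-s,y+s)$};
\node[right] at (4.75,2.4) {\scriptsize $(x+s,y-s)$};
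\node[left] at (0.95,3.7) {\scriptsize $(x_0,y+s)$};
\node[below] at (4.7,0.75) {\scriptsize $(x+s,y_0)$};
\end{tikzpicture}
\caption{One round. The old corners are black, the new corners are white, and the chosen
bid is blue. The blue and gray land is removed. Outside the red square, it is covered by
boxes whose top-right points lie on the dashed line.}
\label{fig:round}
\end{figure}

\subsection{Refinements}

The following remarks are not needed for Theorem~\ref{thm:main}.

\begin{remark}
The proof never uses the shape of the parts $P_j$. An agent may draw any $k$ measurable
$s$-separated regions of positive area, and she still receives a rectangle that is worth
at least as much as the worst of them.
\end{remark}

\begin{remark}
\label{rem:seven}
The same procedure succeeds for $k\ge 7n-6$, because $|T|+1$ of the $2|T|$ boxes suffice.
Let $T'$ consist of the corners in $T$ whose first coordinate is at most $x-s$. The
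removed points with first coordinate at most $x-s$ lie in the boxes $[c,(x-s,y+s)]$ with
$c\in T'$. The other removed points outside the square lie in the boxes $[c,(x+s,y-s)]$
with $c\in T\setminus T'$ or with $c$ a fixed lowest corner of $T'$. The count becomes
$k<5m+d+e\le 7m+1$. For $n=4$ this gives $k=22$, which improves the special bound of $24$
in \citet[Appendix~A]{ElkindSeSu23}.
\end{remark}

\begin{remark}
As in \citet{ElkindSeSu23}, the allocation can be found with finitely many cut and
evaluation queries to the rescaled valuations. Let each agent cut $L$ into $6k$ vertical
strips and into $6k$ horizontal strips, each of value $1/6$. Allow only bids whose
top-right point is a vertex of the resulting common grid; there are polynomially many in
$n$ and $k$. Take a box of positive value from the count, and move its top-right point to
the nearest grid vertex that is strictly smaller in both coordinates. This costs at most
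$1/3$ and yields a box that is not a bid, so the original box is worth less than $4/3$.
With the cover from Remark~\ref{rem:seven} and $d\le2m$, we again obtain
$k<4m+\frac43(d+m)+e\le 8m+1$.
\end{remark}

\section{Computing Guillotine Partitions}
\label{sec:guillotine}

\subsection{Computational model}

We now consider a single valuation $v$ with $v(L)=1$. Following the adaptation by
\citet{ElkindSeSu23} of the model of \citet{RobertsonWe98}, we may in unit time ask for
the value of a rectangle, or for a vertical or horizontal line that cuts off a prescribed
value from a rectangle.

\begin{definition}
A set of plots is an \emph{$s$-separated guillotine partition} if it has exactly one
member, or if some vertical or horizontal strip of width $s$ splits it into two nonempty
$s$-separated guillotine partitions, one on each side. For a rectangle $R\subseteq L$,
let $G_t(R)$ be the supremum of the smallest value of a part, over all such partitions
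with $t$ parts contained in $R$. If there is none, let $G_t(R):=0$.
\end{definition}

Thus $G_k(L)$ is the maximin share with respect to guillotine partitions. The algorithm
of \citet{ElkindSeSu23} tests a given target value for each tree of cuts, and then
searches for the right target. No target is needed if we compare the two sides of a cut
with each other.

\subsection{Near-optimal partitions}

\begin{theorem}
\label{thm:guillotine}
Let $k$ be a constant. Given $\varepsilon>0$, an $s$-separated guillotine partition of
$L$ into $k$ rectangles, each worth at least $G_k(L)-\varepsilon$, can be computed in
time $O((\log(1/\varepsilon))^{k-1})$.
\end{theorem}

\begin{proof}
Let $N:=\lceil k/\varepsilon\rceil$. By induction on $t\le k$, we compute for any
rectangle $R\subseteq L$ a number $g_t(R)\ge0$ with
\begin{equation}
\label{eq:g}
g_t(R)\ge G_t(R)-(t-1)/N,
\end{equation}
and, if $g_t(R)>0$, a guillotine partition of $R$ into $t$ parts worth at least $g_t(R)$
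each. We set $g_t(R):=v(R)$ if $t=1$ or $v(R)=0$; this includes the case where $R$ is
empty.

Otherwise, we try both directions for the first cut and all ways to write $t=p+q$ with
$p,q\ge1$. Say that the cut is vertical. Let the coordinates $x_0<\dots<x_N$ divide $R$
into $N$ strips of equal value, and put
\[
\ell_j:=g_p(R\cap\{x\le x_j\}),\qquad r_j:=g_q(R\cap\{x\ge x_j+s\}).
\]
These quantities are computed only when needed. Cutting along $[x_j,x_j+s]$ secures the
value $\min\{\ell_j,r_j\}$. Since $\ell_0=r_N=0$, bisection finds an index $j$ with
$\ell_j\le r_j$ and $\ell_{j+1}\ge r_{j+1}$. The cuts at $x_j$ and $x_{j+1}$ then secure
$\ell_j$ and $r_{j+1}$, respectively. Let $g_t(R)$ be the largest value secured in this
way over all our tries.

To prove \eqref{eq:g}, take any guillotine partition of $R$ into $t$ parts, each worth at
least $V>(t-1)/N$. Say that its first cut is the vertical strip $[a,a+s]$, with $p$ parts
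on the left and $q$ on the right, and let $j$ be the index found in the corresponding
try. If $a\ge x_{j+1}$, the right parts lie in $\{x\ge x_{j+1}+s\}$, so
$r_{j+1}\ge V-(q-1)/N$ by induction. If $a<x_{j+1}$, trimming the left parts to
$\{x\le x_j\}$ costs each of them at most $1/N<V$, so $\ell_j\ge V-p/N$ by induction. In
both cases $g_t(R)\ge V-(t-1)/N$.

Each call makes $O(\log N)$ queries and $O(\log N)$ recursive calls with smaller $t$, so
computing $g_k(L)$ takes time $O((\log N)^{k-1})$. If $g_k(L)>0$, we output the
associated partition. Otherwise $G_k(L)<\varepsilon$, and any guillotine partition into
$k$ parts will do.\footnote{For $s=0$, take $k$ parallel strips. For $s>0$ and a
$w\times h$ land, let $\alpha=\lceil w/s\rceil$ and $\beta=\lceil h/s\rceil$. The land is
covered by $\alpha\beta$ squares of side $s$, and the interior of each meets at most one
part of an $s$-separated partition, so $k\le\alpha\beta$. An $\alpha\times\beta$ array of
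small squares with gaps of width $s$ fits in $L$, and any $k$ of them form a guillotine
partition.}
\end{proof}

\section{Conclusion and Future Work}

A diagonal sweep shows that separation costs only a constant factor in the ordinal
guarantee for rectangular plots. For $s>0$, the smallest $k$ that always works is at
least $n+1$ \citep[Theorem~4.2]{ElkindSeSu23} and at most $7n-6$, and it would be
interesting to determine the right constant. Our allocations are not required to be
guillotine partitions, and we do not know whether a linear bound can be achieved by
guillotine cuts alone.

\begin{thebibliography}{9}

\bibitem[Budish(2011)]{Budish11}
Eric Budish.
\newblock The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes.
\newblock \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Dubins and Spanier(1961)]{DubinsSp61}
Lester~E. Dubins and Edwin~H. Spanier.
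\newblock How to cut a cake fairly.
\newblock \emph{American Mathematical Monthly}, 68(1):1--17, 1961.

\bibitem[Elkind et~al.(2022)]{ElkindSeSu22}
Edith Elkind, Erel Segal-Halevi, and Warut Suksompong.
\newblock Mind the gap: Cake cutting with separation.
\newblock \emph{Artificial Intelligence}, 313, 2022. arXiv:2012.06682.

\bibitem[Elkind et~al.(2023)]{ElkindSeSu23}
Edith Elkind, Erel Segal-Halevi, and Warut Suksompong.
\newblock Keep your distance: Land division with separation.
\newblock \emph{Computational Geometry}, 113, 2023. Preliminary version in IJCAI 2021.
Theorem numbers refer to arXiv:2105.06669.

\bibitem[Robertson and Webb(1998)]{RobertsonWe98}
Jack Robertson and William Webb.
\newblock \emph{Cake-Cutting Algorithms: Be Fair If You Can}.
\newblock A K Peters, 1998.

\bibitem[Segal-Halevi et~al.(2017)]{SegalhaleviNiHa17}
Erel Segal-Halevi, Shmuel Nitzan, Avinatan Hassidim, and Yonatan Aumann.
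\newblock Fair and square: Cake-cutting in two dimensions.
\newblock \emph{Journal of Mathematical Economics}, 70:1--28, 2017. arXiv:1510.03170.

\end{thebibliography}

\end{document}
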